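# A counting proof that Halin snarks cannot be covered with four perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Máčajová and Škoviera proved that no Halin snark can be covered with four perfect matchings. They deduced that nontrivial snarks with this property exist in every even order $n\ge 42$. We prove the first theorem, in full generality, by one parity argument and one double count. We also give a complete proof of the second, using a single construction for all orders.

## 1. Introduction

The *perfect matching index* $\pi(G)$ of a cubic graph $G$ is the least number of perfect matchings whose union is $E(G)$. A cubic graph is *cyclically 4-edge-connected* if every edge cut with a cycle on each side has at least four edges. Call it *nontrivial* if it also has girth at least 5.

We reprove the two main results of Máčajová and Škoviera [5, Theorems 8.9 and 8.10]. Halin snarks are defined in Section 2.

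**Theorem 1.** *Every Halin snark $G$ satisfies $\pi(G)\ge5$.*

**Theorem 2.** *For every even $n\ge42$ there is a nontrivial cubic graph $G$ on $n$ vertices with $\pi(G)\ge5$.*

### Previous work

The first nontrivial examples with $\pi\ge5$ other than the Petersen graph were found by computer [2, 4]. Esperet and Mazzuoccolo [3] gave a direct proof for the windmill snarks, which are the Halin snarks whose tree is $K_{1,3}$ and whose bipartite ingredients are all $K_{3,3}$. Abreu, Kaiser, Labbate and Mazzuoccolo [1] allowed arbitrary trees, with the Petersen graph and $K_{3,3}$ as ingredients. Their proof for these *treelike snarks* is a computer-assisted induction. A stronger property of treelike snarks is proved in [7].

The only proof of Theorem 1 in full generality that I know is the one in [5]. It encodes covers as flows in $PG(3,2)$ and sorts pairs of flow values into geometric shapes. It then determines the possible transitions between shapes through each building block, and composes these relations by induction on the tree.

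### What is new

The theorems are those of [5]; the contribution is the proof. Our proof of Theorem 1 needs no flows, geometry, transition tables or induction, and it quotes no earlier result.

Two of its elementary ingredients are known and are reproved here. Step 1 is the extension argument of [3, Lemma 4] and [5, Theorem 5.3]. The identity in Step 4 is the count in [5, Lemma 6.1]. The idea of averaging doubly covered edges over blocks appears in [6], for a different family, whose blocks are designed so that each has at least two doubly covered boundary edges.

The blocks of a Halin snark need not have that property in isolation. The new observation, in Steps 2 and 3, is that the 5-edge cuts of a Halin snark force it. One count around the perimeter then replaces the induction.

For Theorem 2, one family of bipartite graphs replaces the separate constructions in [5] for the six even residues modulo 12.

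## 2. Halin snarks

We recall the construction from [5]. Let $S$ be a plane tree with all degrees 1 or 3. Let $v_0,\dots,v_{k-1}$ be its leaves in cyclic order, where $k\ge3$ and indices are taken modulo $k$. For each $i$ choose

- a cubic graph $G_i$ with $\pi(G_i)\ge5$, and an edge $a_ib_i$ in it;
- a bipartite cubic graph $K_i$, and a path $x_iy_iz_i$ in it.

Parallel edges are allowed, except parallel to the chosen edges. The *blocks* are
$$D_i=G_i-\{a_i,b_i\},\qquad B_i=K_i-\{x_i,y_i,z_i\}.$$
Each edge from a block to a deleted vertex is kept as a half-edge. Thus each of $a_i,b_i,x_i,z_i$ leaves a pair of half-edges, and $y_i$ leaves one. For every $i$, make the following joins, matching up pairs in either way.

- Join the pair left by $z_{i-1}$ to the pair left by $a_i$. Call the resulting set of two edges $L_i$.
- Join the pair left by $b_i$ to the pair left by $x_i$. Call the resulting set of two edges $R_i$.
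- Delete the leaf $v_i$ and join its edge to the half-edge left by $y_i$. Call this edge the *spoke* $s_i$.

The resulting cubic graph $G$ is a *Halin snark*. Its blocks form a ring
$$\cdots\; B_{i-1}\overset{L_i}{=\!=}D_i\overset{R_i}{=\!=}B_i\overset{L_{i+1}}{=\!=}D_{i+1}\;\cdots$$
in which $B_i$ takes the place of the leaf $v_i$. We regard the edges of $S$ as edges of $G$.

## 3. Proof of Theorem 1

We use the usual *parity rule*: in a cubic graph, a perfect matching $M$ and an edge cut $F$ satisfy $|M\cap F|\equiv|F|\pmod 2$. Indeed, both numbers have the parity of the number of vertices on one side of the cut.

Suppose that perfect matchings $M_1,\dots,M_4$, not necessarily distinct, cover $G$. The *weight* $w(e)$ of an edge is the number of these matchings containing it. The weight of an edge set is the sum of the weights of its edges. At every vertex the three weights are positive and sum to 4, so they are $1,1,2$.

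Say that a matching *crosses* $D_i$ if it contains exactly one edge of $L_i$. By parity on the cut $L_i\cup R_i$, this is equivalent to containing exactly one edge of $R_i$. Let $t_i$ be the number of our four matchings that cross $D_i$. Each of the others contributes 0 or 2 to $w(L_i)$, and likewise to $w(R_i)$. Hence
$$w(L_i),\,w(R_i)\in\{2,3,4\}\cap\{t_i,\ t_i+2,\ t_i+4\}.\tag{1}$$

**Step 1. We never have $w(L_i)=w(R_i)=t_i\le3$. In particular, by (1), $t_i\ne3$.**

Otherwise each matching either crosses $D_i$ or avoids $L_i\cup R_i$, and at least one avoids it. Restrict the matchings to $E(D_i)\cup L_i\cup R_i$, which we identify with $E(G_i)\setminus\{a_ib_i\}$. The crossing matchings become perfect matchings of $G_i$. So do the others, once we add $a_ib_i$ to them. These four perfect matchings cover $G_i$, contrary to $\pi(G_i)\ge5$.

**Step 2. We have $t_i\ne0$ for every $i$.**

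The path in $S$ from $v_{i-1}$ to $v_i$ contains two adjacent edges, so it contains an edge $e$ of weight 1. By planarity, the leaves of $S$ on the same side of $e$ as $v_i$ form an interval $v_i,\dots,v_{j-1}$, with $j\ne i$. The inner vertices of $S$ on that side, together with the blocks $D_i,B_i,\dots,D_{j-1},B_{j-1}$, form one side of the 5-edge cut
$$L_i\cup L_j\cup\{e\}.$$
If $t_i=0$, every matching meets $L_i$ in an even number of edges. By parity, a matching then crosses $D_j$ exactly when it avoids $e$. So $t_j=3$, contrary to Step 1.

**Step 3. We have $w(L_i)+w(R_i)\ge6$ for every $i$.**

By (1), the two terms have the same parity and are at least 2. If their sum is less than 6, both equal 2, and so $t_i\in\{0,2\}$. Step 2 excludes $t_i=0$, and Step 1 excludes $t_i=2$.

**Step 4. The count.**

Let $X$ and $Y$ be the bipartition classes of $B_i$, where $X$ has lost $x_i,z_i$ and $Y$ has lost $y_i$. The classes of $K_i$ have equal size, so $|Y|=|X|+1$. The edges of $R_i\cup L_{i+1}$ end in $Y$, and $s_i$ ends in $X$. Subtract the total weight at the vertices of $X$ from the total weight at the vertices of $Y$. The edges inside $B_i$ cancel, leaving
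$$w(R_i)+w(L_{i+1})-w(s_i)=4.$$
Summing over $i$ and using Step 3 gives
$$\sum_i w(s_i)=\sum_i\bigl(w(L_i)+w(R_i)\bigr)-4k\ \ge\ 2k.$$
So every spoke has weight 2. But some two leaves of $S$ have a common neighbour, as one sees at the end of a longest path. Their spokes are adjacent and cannot both have weight 2. This contradiction proves Theorem 1. $\square$

## 4. Proof of Theorem 2

It remains to choose the ingredients and to check girth and connectivity. The following lemma is [5, Proposition 8.1], extended to allow $K_{3,3}$.

**Lemma 3.** *If every $G_i$ is nontrivial, and every $K_i$ is nontrivial or equal to $K_{3,3}$, then the Halin snark $G$ is nontrivial.*

*Proof.* Call a block *small* if it comes from $K_{3,3}$, and *large* otherwise. A small block is a path on three vertices. Its middle vertex carries the spoke, and each of its ends is adjacent to both neighbouring blocks.

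*Girth.* A cycle inside one block has length at least 5. Any other cycle $Z$ enters and leaves some $D_i$, since the edges of $S$ are bridges of $G-\bigcup_i V(D_i)$. Consider one passage of $Z$ through $D_i$. If it enters and leaves by the same pair of edges, close it up in $G_i$ through $a_i$ or $b_i$. Otherwise close it up through both $a_i$ and $b_i$; in this case $Z$ has a vertex in each of $B_{i-1}$ and $B_i$. Either way we obtain a cycle of $G_i$ no longer than $Z$, so $Z$ has length at least 5.

*Large blocks.* In a nontrivial cubic graph, every cut with at least two vertices on each side has at least four edges. This follows from the definition, because an induced forest on $p$ vertices has at least $p+2$ outgoing edges.

Let $Q$ be a large block and let $X\subseteq V(Q)$. Write $c(X)$ for the number of edges between $X$ and $V(Q)\setminus X$, and $d(X)$ for the number of half-edges of $Q$ at $X$. Applying the preceding fact to the graph from which $Q$ came gives
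$$c(X)+d(X)\ge4\qquad\text{whenever }|X|\ge2.\tag{2}$$
By the girth assumption, each vertex of $Q$ carries at most one half-edge. It follows that $Q$ is 2-edge-connected. Indeed, $Q$ has at most five half-edges, so each cut of $Q$ has a side $X$ with $d(X)\le2$. Then $c(X)\ge2$, either by (2) or because $X$ is a single vertex.

Large blocks that are consecutive around the ring, ignoring small blocks, are joined by two paths of length 1 or 2. Call these paths *links*; they are pairwise edge-disjoint. The vertices outside the large blocks induce a tree. Hence every cycle of $G$ contains a vertex, and therefore an edge, of a large block.

*Cyclic connectivity.* Colour $V(G)$ red and blue so that at most three edges are *mixed*, meaning that their ends have different colours. We show that one colour class contains no cycle.

First, all large blocks except possibly one, $Q$, are monochromatic of the same colour.

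- Suppose that some large block $Q$ is not monochromatic. It contains at least two mixed edges. The other large blocks, with the links between them, form a 2-edge-connected graph. This graph has at most one mixed edge, so it is monochromatic.
- Suppose that every large block is monochromatic. Then they all have the same colour, since two colour changes around the ring would give four mixed edges. Choose $Q$ arbitrarily.

Say that the common colour is blue, and let $X$ be the set of red vertices of $Q$. The half-edges of $Q$ extend to edge-disjoint paths outside $Q$ that end in other large blocks. Four of these paths are links. If $Q=B_i$, the fifth runs through $S$ to another block $B_j$, and continues to $D_j$ if $B_j$ is small.

Each of these paths that starts in $X$ contains a mixed edge. Hence $c(X)+d(X)\le3$, and (2) gives $|X|\le1$. So no edge of a large block has two red ends, and there is no red cycle. $\square$

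**Lemma 4.** *For every even $m\ge14$ there is a nontrivial bipartite cubic graph on $m$ vertices.*

*Proof.* Take the cycle on $\mathbb Z_m$ and add the chord $\{p,p+5\}$ for each even $p$. (For $m=14$ this is the usual drawing of the Heawood graph.) The graph is cubic and bipartite. The neighbours of an even vertex $p$ are $p-1$, $p+1$ and $p+5$. Their differences $\pm2,\pm4,\pm6$ are distinct modulo $m$, so there is no 4-cycle.

Suppose that a cut with at most three edges has a cycle on each side. It meets the Hamilton cycle in exactly two edges, so its sides are intervals. Let $\{p,\dots,q\}$ be a side with at most $m/2$ vertices; the other side has at least seven. The even vertex among $q-1,q$ has a chord to $q+4$ or $q+5$. The odd vertex among $p,p+1$ has a chord to $p-5$ or $p-4$. These are two further edges of the cut, a contradiction. $\square$

*Proof of Theorem 2.* The Petersen graph is nontrivial. It has six perfect matchings, and any two of them share an edge that lies in no other. So four of them cannot cover it.

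Take $S=K_{1,3}$, and let $G_0,G_1,G_2$ be Petersen graphs. For the three bipartite graphs take two copies of $K_{3,3}$ and the graph of Lemma 4 with $m=n-28\ge14$. The resulting Halin snark has
$$1+3\cdot8+2\cdot3+(m-3)=n$$
vertices. It is nontrivial by Lemma 3, and it has $\pi\ge5$ by Theorem 1. $\square$

## 5. Relation to tetrahedral flows

The characterisation of covers by tetrahedral flows [5, Theorem 3.1] was not needed above. For comparison, here is the translation, which also proves that characterisation.

Label each edge $e$ by the set $\{h:e\in M_h\}$. Ordered covers by four perfect matchings correspond exactly to labellings in which the labels at each vertex form a partition $\{a\},\{b\},\{c,d\}$ of $\{1,2,3,4\}$. Given a basis $p_1,\dots,p_4$ of $\mathbb F_2^4$, send $\{a\}$ to $p_a$ and $\{c,d\}$ to $p_a+p_b$. This maps the ten labels bijectively to the ten points of the tetrahedron, and the six partitions to its six lines. Covers therefore correspond bijectively to tetrahedral flows.

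Under this translation, the condition $w(L_i)=w(R_i)=t_i\le3$ says that the transition through $D_i$ is *collinear*. Thus Step 1 is precisely the defining property of a *decollineator* in [5], and it is the only place where the proof uses $\pi(G_i)\ge5$.
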